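\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title[A short proof of $L_p$-estimates]{A short proof of the
$L_p$-estimates for singular integrals related to jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Sobolev and Besov estimates of Mikulevicius and
Pragarauskas for time-dependent stable operators. For their main inequality,
which is of parabolic Littlewood--Paley type, the proof uses no kernel
estimates and needs neither smoothness nor boundedness of the jump
intensity. We also supply a low-frequency term missing from their other
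estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $q(dt,dv)$ be a compensated Poisson measure on $[0,\infty)\times U$ with
intensity $\Pi(dv)dt$. Nonlinear filtering of jump processes leads to the
model equation
\begin{equation}\label{spde}
du(t,x)=A_tu(t,x)\,dt+\int_U g(t,x,v)\,q(dt,dv),\qquad u(0,x)=0,
\end{equation}
where $x\in\R^d$ and $A_t$ generates a time-inhomogeneous stable process of
order $\alpha\in(0,2]$. For $\alpha<2$ its L\'evy measure is
$m(t,y)|y|^{-d-\alpha}dy$, with $m\geq0$ homogeneous of degree zero in $y$,
and a drift is allowed if $\alpha=1$. For $\alpha=2$ it is
$\sum B^{ij}(t)\partial^2_{ij}$ with $B(t)\geq0$. Let $\psi(t,\xi)$ be the
symbol of $A_t$, and put
\begin{equation}\label{kernel}
G_{s,t}=\F^{-1}\exp\Big\{\int_s^t\psi(r,\xi)\,dr\Big\},\qquad
\I g(s,t,\cdot)=G_{s,t}*g(s,\cdot).
\end{equation}
The solution of \eqref{spde} is the stochastic integral of $\I g$. For
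$p\geq2$, martingale inequalities therefore reduce the $L_p$-estimate of
$\partial^\alpha u$ to that of
\begin{align*}
I_1&=\int_0^T\!\!\int_{\R^d}\Big(\int_0^t
|\partial^\alpha\I g(s,t,x)|^2_{L_2(U,\Pi)}\,ds\Big)^{p/2}dx\,dt,\\
I_2&=\int_0^T\!\!\int_{\R^d}\int_0^t
|\partial^\alpha\I g(s,t,x)|^p_{L_p(U,\Pi)}\,ds\,dx\,dt.
\end{align*}
Both integrals were estimated by Mikulevicius and Pragarauskas \cite{MP}.
Their Proposition 1 concerns $I_2$. Their Proposition 2, which concerns
$I_1$, is the harder result. We prove both below, keeping their numbering.
The first needs a correction on long time intervals (Remark \ref{rem:low}).

The $I_1$-type estimate is due to Krylov \cite{Kr} for the Laplacian and to
Kim and Kim \cite{KK1} for the fractional Laplacian. The proof in \cite{MP}
bounds a sharp function pointwise, by means of weighted estimates of several
space and time derivatives of $G_{s,t}$. Later treatments use sharp
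functions as well \cite{KKL,JK}, or extrapolate from $L_2$ after checking a
H\"ormander condition on the kernel \cite{KK2,MPh,LV}. Time-independent
operators can be handled by the $H^\infty$-calculus \cite{NVW}, and one can
pass to time-dependent ones if deterministic maximal regularity is already
known \cite{PV}. (The text of the recent preprint \cite{New} was not
available to us, and we make no comparison with it.)

Our proof needs no derivatives of the kernel or the symbol, no sharp
function, no functional calculus and no deterministic regularity theorem. We
cut the operator into pieces on which $(t-s)|\xi|^\alpha$ is of size
$2^{k\alpha}$. By Plancherel's theorem the pieces decay rapidly in $L_2$ as
$k\to\infty$. By interpolation, it is then enough to bound them in $L_p$
uniformly in $k$. For this purpose $G_{s,t}$ can be discarded, because it is
an average of translations that a change of variables absorbs. What remains
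is a two-line consequence of the one-dimensional maximal theorem and the
classical Littlewood--Paley inequality.

Each of these devices has a source. The regrouping and interpolation follow
Duoandikoetxea and Rubio de Francia \cite{DRF}. The random change of
variables is the one used by Krylov and Priola \cite{KP}. The duality
argument in Lemma \ref{lem:S} is the one behind the $R$-boundedness of
stochastic convolutions in van Neerven, Veraar and Weis \cite{NVW}. Dong and
Ryu \cite{DR} have applied \cite{DRF} to the deterministic equation with
general L\'evy measures, to control tails in a level set argument. Our
contribution is to combine these devices so that the kernel estimates
disappear.

Section 2 contains the definitions and the statements. The two propositions
are proved in Sections 3 and 4, which are independent of each other.

\section{Notation, function spaces and main results}

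\subsection{Notation}
We write $\F f(\xi)=\int e^{-i(\xi,x)}f(x)dx$,
$\partial^\gamma f=-\F^{-1}[|\xi|^\gamma\F f]$ and
$\Lambda^\beta=(I-\Delta)^{\beta/2}$. These operators and all convolutions
act in $x$. For $\eta$ in the Schwartz space $\mathcal S$ and $j\in\ZZ$, let
$\eta^{(j)}(x)=2^{jd}\eta(2^jx)$. The norm of $L_p(\R^d,V)$, where $V$ is a
Banach space, is $|\cdot|_{V,p}$. The intervals
\[
J_n=(2^{(n-1)\alpha},2^{n\alpha}],\qquad n\in\ZZ,
\]
form a partition of $(0,\infty)$. Both proofs end with the observation that
\begin{equation}\label{sum}
\sum_{k\in\ZZ}2^{k\gamma}\exp\{-c2^{k\alpha}\}<\infty\qquad
\text{for all }\gamma,c>0.
\end{equation}

\subsection{Function spaces}
Fix an even function $\phi\in C_0^\infty(\R^d)$, $\phi\geq0$, supported in
$\{1/2\leq|\xi|\leq2\}$, with $\sum_{j\in\ZZ}\phi(2^{-j}\xi)=1$ for
$\xi\neq0$. Let $\F\varphi_j=\phi(2^{-j}\cdot)$ for $j\geq1$, and
$\F\varphi_0=1-\sum_{j\geq1}\F\varphi_j$.

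Let $-\infty\leq a<b\leq\infty$ and $\beta\in\R$. We use the spaces of
\cite{MP}, omitting the domain and $V$ from the notation. For a measurable
function $g(s)$, $a<s<b$, with values in the $V$-valued tempered
distributions,
\[
|g|^p_{H_p^\beta}=\int_a^b|\Lambda^\beta g(s)|_{V,p}^p\,ds,\qquad
|g|^p_{B_{pp}^\beta}=\sum_{j\geq0}2^{j\beta p}
\int_a^b|\varphi_j*g(s)|_{V,p}^p\,ds.
\]
For a function $F(s,t)$, $a<s<t<b$, of the same kind,
\begin{align*}
|F|^p_{\tilde H_p^\beta}&=\int_a^b\!\!\int_a^t\!\int_{\R^d}
\Big(\sum_{j\geq0}2^{2j\beta}|\varphi_j*F(s,t,x)|_V^2\Big)^{p/2}dx\,ds\,dt,\\
\|F\|_p^p&=\int_a^b\!\!\int_{\R^d}
\Big(\int_a^t|F(s,t,x)|_V^2\,ds\Big)^{p/2}dx\,dt,
\end{align*}
and
\[
|F|_{\bar H_p^\beta}=\|\Lambda^\beta F\|_p,\qquad
|F|^p_{\bar B_{pp}^\beta}=\sum_{j\geq0}2^{j\beta p}\|\varphi_j*F\|_p^p.
\]
If $g\in H_p^\beta$ or $g\in B_{pp}^\beta$, then
$\Lambda^{\beta-1}g(s)\in L_p(\R^d,V)$ for a.e.\ $s$. So convolution with a
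finite measure and $\partial^\gamma$, $\gamma>0$, are defined on $g(s)$, and
they commute with each other, with $\Lambda^\beta$ and with $\varphi_j*$.

\subsection{Main results}
Let $Z_t$, $t\in\R$, be any $\R^d$-valued process that is jointly measurable
in $(t,\omega)$. From now on $G_{s,t}$ is the law of $Z_t-Z_s$, so that
\[
\I g(s,t,x)=G_{s,t}*g(s,x)=\E\,g(s,x-Z_t+Z_s),\qquad s<t.
\]
We consider two assumptions, with constants $K,\mu>0$.

\smallskip
$\mathbf A'$. $|\F G_{s,t}(\xi)|\geq e^{-K(t-s)|\xi|^\alpha}$ for all $s<t$
and $\xi\in\R^d$.

\smallskip
$\mathbf B'$. $|\F G_{s,t}(\xi)|\leq e^{-\mu(t-s)|\xi|^\alpha}$ for all $s<t$
and $\xi\in\R^d$.

\begin{remark}\label{rem:MP}
This setting contains that of \cite{MP}. There the coefficients of $A_t$ are
bounded and measurable in $t$, so $\int_s^t\psi(r,\xi)dr$ is a
L\'evy--Khintchine exponent. Hence the kernels \eqref{kernel} are the laws
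of the increments of an additive process with c\`adl\`ag paths
\cite[Theorems 9.8 and 11.5]{Sato}. To cover all $t\in\R$, join two
independent processes at $t=0$. Further,
\[
-\operatorname{Re}\psi(t,\xi)=
\begin{cases}
c(\alpha,d)\int_{S^{d-1}}|(w,\xi)|^\alpha m(t,w)\,dw,&\alpha<2,\\
(B(t)\xi,\xi),&\alpha=2,
\end{cases}
\]
is homogeneous of degree $\alpha$ in $\xi$. Thus Assumption $\mathbf B$ of
\cite{MP}, that $\operatorname{Re}\psi\leq-\mu$ for $|\xi|=1$, gives
$\mathbf B'$. The bound on $m$ and $B$ in their Assumption $\mathbf A$ gives
$\mathbf A'$, with their $K$ multiplied by a constant depending on $\alpha$
and $d$. We do not need the derivatives of $m$ required in $\mathbf A$, nor
the cancellation condition imposed in \cite{MP} for $\alpha=1$.
\end{remark}

\begin{proposition}\label{prop1}
Assume $\mathbf A'$ and $\mathbf B'$. Let $V$ be a Banach space,
$2\leq p<\infty$ and $\beta\in\R$. There is $C=C(\alpha,K,\mu,p,d)$ such that
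for all $g\in B_{pp}^{\beta+\alpha-\alpha/p}$,
\begin{align}
|\I g|_{\tilde H_p^{\beta+\alpha}}&\leq C|g|_{B_{pp}^{\beta+\alpha-\alpha/p}}
+(b-a)^{1/p}|\varphi_0*g|_{H_p^0},\label{p1a}\\
|\partial^\alpha\I g|_{\tilde H_p^{\beta}}&\leq
C|g|_{B_{pp}^{\beta+\alpha-\alpha/p}},\label{p1b}
\end{align}
with the convention $\infty\cdot0=0$. In particular,
$\I:B_{pp}^{\beta+\alpha-\alpha/p}\to\tilde H_p^{\beta+\alpha}$ is bounded
whenever $b-a<\infty$.
\end{proposition}

\begin{remark}\label{rem:low}
In \cite{MP}, \eqref{p1a} is stated without its last term, but that term
cannot be dropped. Let $V=\R$, and take $0\neq f\in\mathcal S$ with $\F f$
supported in the unit ball. For $\varepsilon\leq1$ and
$[s_0,s_0+1]\subset(a,b)$, put
$g_\varepsilon(s,x)=1_{[s_0,s_0+1]}(s)\,\varepsilon^{d/p}f(\varepsilon x)$.
Only the block $j=0$ is present, so every Besov norm of $g_\varepsilon$
equals $|f|_{L_p}$. For $s\in[s_0,s_0+1]$ and $t>s$,
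\[
|\I g_\varepsilon(s,t)|_{L_p}
=|\E f(\cdot-\varepsilon(Z_t-Z_s))|_{L_p}\to|f|_{L_p}
\quad\text{as }\varepsilon\to0.
\]
By Fatou's lemma, the norm of $\I$ is at least $(b-s_0-1)^{1/p}$. So it grows
like $(b-a)^{1/p}$, and it is infinite if $b-a=\infty$. (The proof in
\cite{MP} applies to $j=0$ a decay estimate that holds only for $j\geq1$.)
The application to $I_2$ is not affected.
\end{remark}

\begin{proposition}\label{prop2}
Assume only $\mathbf B'$. Let $V$ be a separable Hilbert space,
$2\leq p<\infty$ and $\beta\in\R$. There is $C=C(\alpha,\mu,p,d)$ such that
\[
|\partial^{\alpha/2}\I g|_{\bar H_p^\beta}\leq C|g|_{H_p^\beta},\qquad
|\partial^{\alpha/2}\I g|_{\bar B_{pp}^\beta}\leq C|g|_{B_{pp}^\beta}
\]
for all $g\in H_p^\beta$ and all $g\in B_{pp}^\beta$, respectively.
\end{proposition}

Proposition \ref{prop2} also applies to singular L\'evy measures, such as
those of \cite{DR}. On the other hand, the proof relies on $G_{s,t}$ being a
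probability measure, so it does not cover the higher-order operators of
\cite{KKL,JK}.

\section{Proof of Proposition \ref{prop1}}

Since $V$ is an arbitrary Banach space, we need an $L_1$-bound here. The next
lemma replaces the one quoted in \cite[Section 4]{MP}, which is stated for
smooth $m$.

\begin{lemma}\label{lem:decay}
Assume $\mathbf A'$ and $\mathbf B'$. Let $\eta\in\mathcal S$ and
$\F\eta(\xi)=0$ for $|\xi|<1/4$. There are $C,c>0$, depending only on
$\eta,\alpha,K,\mu,d$, such that
\[
|G_{s,t}*\eta^{(j)}|_{L_1}\leq Ce^{-c2^{j\alpha}(t-s)},\qquad s<t,\ j\in\ZZ.
\]
\end{lemma}

\begin{proof}
Put $r=2^{j\alpha}(t-s)$, $X=2^j(Z_t-Z_s)$ and $h(x)=\E\eta(x-X)$. The norm
in question is $|h|_{L_1}$. By $\mathbf B'$ and Fourier inversion,
$\sup|h|\leq Ce^{-\mu r/16}$. Let $X'$ be an independent copy of $X$. By
$\mathbf A'$,
\begin{align*}
\E|X-X'|^{\alpha/2}
&=C\int\big(1-|\E e^{i(\xi,X)}|^2\big)\frac{d\xi}{|\xi|^{d+\alpha/2}}\\
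&\leq C\int\min(1,2Kr|\xi|^\alpha)\frac{d\xi}{|\xi|^{d+\alpha/2}}=Cr^{1/2}.
\end{align*}
So $\E|X-z|^{\alpha/2}\leq Cr^{1/2}$ for some $z\in\R^d$, and consequently
$\int|x-z|^{\alpha/2}|h(x)|dx\leq C(1+r^{1/2})$. Integrating separately over
$|x-z|\leq R$ and $|x-z|>R$, we get
\[
|h|_{L_1}\leq CR^de^{-\mu r/16}+C(1+r^{1/2})R^{-\alpha/2}.
\]
Now take $R=e^{\mu r/(32d)}$.
\end{proof}

For $c>0$ and numbers $\lambda_j\geq0$, $j\in\ZZ$, we have
\begin{equation}\label{hardy}
\bigg(\int_0^\infty\Big(\sum_je^{-c2^{j\alpha}\tau}\lambda_j\Big)^p
d\tau\bigg)^{1/p}\leq C\Big(\sum_j2^{-j\alpha}\lambda_j^p\Big)^{1/p}.
\end{equation}
Indeed, write $j=k-n$ when $\tau\in J_n$. By Minkowski's inequality the left
side is at most
\[
\sum_ke^{-c2^{(k-1)\alpha}}\Big(\sum_n2^{n\alpha}\lambda_{k-n}^p\Big)^{1/p}
=\sum_k2^{k\alpha/p}e^{-c2^{(k-1)\alpha}}
\Big(\sum_j2^{-j\alpha}\lambda_j^p\Big)^{1/p},
\]
and \eqref{sum} applies.

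By the triangle inequality, $|F|_{\tilde H_p^\beta}$ is at most the
$L_p(ds\,dt)$-norm of $\sum_{j\geq0}2^{j\beta}|\varphi_j*F(s,t)|_{V,p}$. We
treat $j\geq1$ and $j=0$ separately, writing $g_j=\varphi_j*g$.

Let $\F\eta(\xi)=\phi(2\xi)+\phi(\xi)+\phi(\xi/2)$, so that
$g_j=\eta^{(j)}*g_j$ for $j\geq1$. Lemma \ref{lem:decay}, applied to $\eta$
and to $\partial^\alpha\eta$, gives for $j\geq1$
\[
2^{j(\beta+\alpha)}|\varphi_j*\I g(s,t)|_{V,p}
+2^{j\beta}|\varphi_j*\partial^\alpha\I g(s,t)|_{V,p}
\leq Ce^{-c2^{j\alpha}(t-s)}\lambda_j(s),
\]
where $\lambda_j(s)=2^{j(\beta+\alpha)}|g_j(s)|_{V,p}$. Apply \eqref{hardy}
with $\tau=t-s$ and integrate its $p$-th power in $s$. This shows that the
terms with $j\geq1$ contribute at most
$C|g|_{B_{pp}^{\beta+\alpha-\alpha/p}}$ to \eqref{p1a} and to \eqref{p1b}.

For $j=0$, the bound $|\varphi_0*\I g(s,t)|_{V,p}\leq|g_0(s)|_{V,p}$ gives the
last term of \eqref{p1a}. For \eqref{p1b}, let $\F\rho=-|\xi|^\alpha\phi$.
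Then $\partial^\alpha g_0=\sum_{l\leq1}2^{l\alpha}\rho^{(l)}*g_0$, and by
Lemma \ref{lem:decay}
\[
|\varphi_0*\partial^\alpha\I g(s,t)|_{V,p}
\leq C\sum_{l\leq1}e^{-c2^{l\alpha}(t-s)}2^{l\alpha}|g_0(s)|_{V,p}.
\]
Since $\sum_{l\leq1}2^{l\alpha(p-1)}<\infty$, \eqref{hardy} shows that this
term contributes at most $C|g_0|_{H_p^0}$. \qed

\section{Proof of Proposition \ref{prop2}}

Until the last step we take $(a,b)=\R$, and $|g|_p$ denotes the norm of
$L_p(\R^{d+1},V)$. We may assume that $V$ is complex. If $F(s,t,x)$ is set
equal to zero for $s\geq t$, then $\|F\|_p$ is its norm in
$L_p(\R^{d+1},H)$, where $H=L_2(\R,ds;V)$ and the variables of $\R^{d+1}$
are $(t,x)$.

\subsection{Auxiliary results}
Besides Plancherel's theorem, we use three textbook results.

\smallskip
\emph{The Littlewood--Paley inequality} \cite[Theorem 6.1.2 and Proposition
6.1.4]{Gr}. If $\theta\in\mathcal S$, $\int\theta\,dx=0$ and $1<p<\infty$,
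then
\begin{equation}\label{LP}
\int_{\R^d}\Big(\sum_{j\in\ZZ}|\theta^{(j)}*f|_V^2\Big)^{p/2}dx
\leq C(\theta,p,d)\,|f|_{V,p}^p.
\end{equation}

\emph{The maximal theorem on the line} \cite[Theorem 2.1.6]{Gr}. The operator
$Mw(s)=\sup_{r>0}r^{-1}\int_s^{s+r}|w(t)|dt$ is bounded on $L_q(\R)$ for
$1<q\leq\infty$. Acting in time for each fixed $x$, it is therefore bounded
on $L_q(\R^{d+1})$.

\smallskip
\emph{The Riesz--Thorin theorem} \cite[Theorems 4.1.2 and 5.1.2]{BL}. Suppose
that a linear operator maps $L_{p_i}(\R^{d+1},V)$ to $L_{p_i}(\R^{d+1},H)$
with norm at most $N_i$, where $1\leq p_i<\infty$, $i=0,1$. If
$0\leq\kappa\leq1$ and $1/p=\kappa/p_0+(1-\kappa)/p_1$, then its norm on
$L_p$ is at most $N_0^\kappa N_1^{1-\kappa}$.

\smallskip
Let $\F\theta=|\xi|^{\alpha/2}\phi$ and $Q_jf=\theta^{(j)}*f$. Since
$\sum_j2^{j\alpha/2}\F\theta(2^{-j}\xi)=|\xi|^{\alpha/2}$, we have
\begin{equation}\label{resol}
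-\partial^{\alpha/2}f=\sum_{j\in\ZZ}2^{j\alpha/2}Q_jf.
\end{equation}
For $f\in\mathcal S$ the series converges in every $L_r$, because
$|Q_jf|_{L_r}\leq C_f\min(1,2^{-2j})$. By duality, \eqref{resol} holds in the
sense of distributions for $f\in L_p(\R^d,V)$. For $k\in\ZZ$ define
\[
S_kg(s,t,x)=2^{-n\alpha/2}\,Q_{k-n}g(s,x)\qquad\text{if }t-s\in J_n.
\]

\begin{lemma}\label{lem:S}
If $2\leq p<\infty$, then $\|S_kg\|_p\leq C(\alpha,p,d)|g|_p$ for all
$k\in\ZZ$.
\end{lemma}

\begin{proof}
Let $q\in(1,\infty]$ be conjugate to $p/2$, and let $w\geq0$ have norm one in
$L_q(\R^{d+1})$. Since $J_n\subset(0,2^{n\alpha}]$,
\begin{align*}
&\iint w(t,x)\int_{-\infty}^t|S_kg(s,t,x)|_V^2\,ds\,dx\,dt\\
&\qquad=\iint\sum_n|Q_{k-n}g(s,x)|_V^2
\Big(2^{-n\alpha}\int_{s+J_n}w(t,x)\,dt\Big)dx\,ds\\
&\qquad\leq\iint\sum_j|Q_jg(s,x)|_V^2\;Mw(s,x)\,dx\,ds\leq C|g|_p^2.
\end{align*}
The last step uses H\"older's inequality, \eqref{LP} for each $s$, and the
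maximal theorem. The supremum of the left side over $w$ is $\|S_kg\|_p^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop2}}
Put $T_kg(s,t,\cdot)=G_{s,t}*S_kg(s,t,\cdot)$. For $t-s\in J_n$, apply
\eqref{resol} to $f=G_{s,t}*g(s)$ and write $j=k-n$. This gives
\begin{equation}\label{decomp}
-\partial^{\alpha/2}\I g=\sum_{k\in\ZZ}2^{k\alpha/2}\,T_kg.
\end{equation}

$1^0$. \emph{A bound in $L_p$, uniform in $k$.} Let
$g^Z(s,x)=g(s,x+Z_s)$. Since $Q_j$ commutes with translations,
\[
T_kg(s,t,x)=\E\,S_kg(s,t,x-Z_t+Z_s)=\E\,(S_kg^Z)(s,t,x-Z_t).
\]
Fix a path of $Z$. The shift of $x$ by $Z_t$ does not depend on $s$, so it
preserves $\|\cdot\|_p$. Also $|g^Z|_p=|g|_p$. Minkowski's inequality and
Lemma \ref{lem:S} give, for every $2\leq p<\infty$,
\begin{equation}\label{Lp}
\|T_kg\|_p\leq\E\|S_kg^Z\|_p\leq C|g|_p.
\end{equation}

$2^0$. \emph{Decay in $L_2$.} If $t-s\in J_n$, the Fourier transform of
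$S_kg(s,t,\cdot)$ is supported in $\{|\xi|\geq2^{k-n-1}\}$. On this set
$(t-s)|\xi|^\alpha\geq2^{(k-2)\alpha}$. By $\mathbf B'$, Plancherel's theorem
and Lemma \ref{lem:S},
\begin{equation}\label{L2}
\|T_kg\|_2\leq e^{-\mu2^{(k-2)\alpha}}\|S_kg\|_2
\leq Ce^{-\mu2^{(k-2)\alpha}}|g|_2.
\end{equation}

$3^0$. \emph{Summation.} Interpolate between \eqref{L2} and \eqref{Lp}, the
latter with $2p$ in place of $p$. Here $\kappa=1/(p-1)$, so
\[
\|T_kg\|_p\leq C\exp\{-\mu2^{(k-2)\alpha}/(p-1)\}\,|g|_p.
\]
By \eqref{sum}, the series \eqref{decomp} converges absolutely in the norm
$\|\cdot\|_p$. For a.e.\ $(s,t)$ it then converges in $L_{1,loc}(\R^d,V)$,
so its sum coincides with the distributional one. Hence
\begin{equation}\label{main}
\|\partial^{\alpha/2}\I g\|_p\leq C(\alpha,\mu,p,d)\,|g|_p,\qquad
g\in L_p(\R^{d+1},V).
\end{equation}

$4^0$. For general $a,b$ and $\beta$, extend $g$ by zero outside $(a,b)$.
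The first inequality of the proposition is \eqref{main} for
$\Lambda^\beta g$. For the second, apply \eqref{main} to $\varphi_j*g$, raise
it to the power $p$, multiply by $2^{j\beta p}$ and sum over $j\geq0$. \qed

\end{document}
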